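\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theo}{Theorem}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\cP}{\mathcal P}
\newcommand{\cM}{\mathcal M}
\newcommand{\cS}{\mathcal S}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\NN}{_{N\!N}}
\newcommand{\ND}{_{N\!D}}
\newcommand{\DD}{_{D\!D}}
\newcommand{\NT}{_{N\!T}}
\newcommand{\FP}{_{\mathit{FP}}}
\newcommand{\Df}{_{\mathit{Df}}}
\newcommand{\Dc}{_{\mathit{Dc}}}
\newcommand{\FPDc}{_{\mathit{FPDc}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\mosco}{\xrightarrow[h\to0]{M}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator*{\argmin}{arg\,min}

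\title{Variational formulation of the Fokker-Planck equation with decay: a short proof by factorisation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Peletier, Renger and Veneroni derived a time-discrete variational scheme for the Fokker-Planck equation with decay from the large deviations of a particle system, and proved that it converges. We give a short, self-contained proof of their theorem. The iterates of the scheme turn out to be scalar multiples of the Jordan-Kinderlehrer-Otto iterates without decay, and we estimate the error of the latter directly from Duhamel's formula. This gives strong instead of weak convergence in $L^1$. We also shorten the proofs of the Mosco-convergence results that connect the scheme to the particle system.
\end{abstract}

\section{Introduction}

\subsection{Wasserstein gradient flows and loss of mass}

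Jordan, Kinderlehrer and Otto~\cite{JKO} showed that the Fokker-Planck equation
\begin{equation}\label{eq:FP}
\partial_t u=\Delta u+\dv(u\nabla\Psi)\qquad\text{in }\R^d\times(0,\infty)
\end{equation}
is a gradient flow of the free energy in the Wasserstein metric. This metric only compares measures of equal mass, so their construction does not apply as it stands to
\begin{equation}\label{eq:FPdecay}
\partial_t u=\Delta u+\dv(u\nabla\Psi)-\lambda u,\qquad\lambda\ge0.
\end{equation}
One can adjust the mass at each time step~\cite{KW}, or alternate transport steps with steps in a second metric~\cite{GLM}. Peletier, Renger and Veneroni~\cite{PRV} instead keep the decayed mass as a second species, and read off a variational scheme from the large deviations of diffusing and decaying particles. Their main result is that this scheme converges. Our aim is a simpler proof of that result.

As in~\cite{PRV}, we assume throughout that $\Psi\in C^2(\R^d)$ and that $\Psi$, $\nabla\Psi$ and $\Delta\Psi$ are bounded. No convexity is assumed.

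\subsection{Variational formulations}

Fix a time step $h>0$ and put $r:=e^{-\lambda h}$. We write $|\rho|$ for the mass of a measure $\rho$, and $W$ for the Wasserstein distance. The entropy, potential energy and free energy are
\[
\cS(\rho):=\int\rho\log\rho\,dx,\qquad \cE(\rho):=\int\Psi\,d\rho,\qquad \cF:=\cS+\cE,
\]
with $\cS(\rho)=\infty$ if $\rho$ has no density.

\paragraph{Example 1: drift and diffusion.} One step of the scheme of~\cite{JKO} sends $\bar\rho$ to the minimiser $\Phi_h(\bar\rho)$ of
\[
\cK^h\FP(\rho|\bar\rho):=\tfrac12\cF(\rho)-\tfrac12\cF(\bar\rho)+\tfrac1{4h}W^2(\bar\rho,\rho).
\]
Here and below, terms that depend only on the previous state are omitted when we minimise. The scheme then also makes sense if that state has infinite entropy.

\paragraph{Example 2: decay.} Dividing a measure into a surviving part $a$ and a decayed part $b$ has the cost
\[
\cK^h\Dc(a,b)=\cS(a)+\cS(b)-\cS(a+b)-|a|\log r-|b|\log(1-r).
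\]
This is non-negative, and zero only if $a=r(a+b)$.

\paragraph{Synthesis.} In~\cite{PRV} the state is a pair $(\rho_N,\rho_D)$ of normal and dark (decayed) matter. In one step both are moved by $\Phi_h$, and a fraction $1-r$ of the normal matter becomes dark. This much is shown in~\cite[Sec.~4.4]{PRV}. The proof there goes on to establish entropy and moment bounds for the coupled system, extract a convergent subsequence, and pass to the limit in two Euler-Lagrange equations.

The coupled system need not be analysed at all. The map $\Phi_h$ commutes with multiplication by constants, so two species with the same profile keep the same profile. Starting from $(\rho^0,0)$, the $k$-th iterate is therefore exactly
\begin{equation}\label{eq:factor}
\bigl(\rho_N^{h,k},\rho_D^{h,k}\bigr)=\bigl(r^k\mu^k,\,(1-r^k)\mu^k\bigr),\qquad\text{where }\mu^k:=\Phi_h^k(\rho^0).
\end{equation}

\subsection{From large deviations to Wasserstein gradient flow}

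For independent Brownian particles, Adams, Dirr, Peletier and Zimmer~\cite{ADPZ} found, in a restricted one-dimensional setting, that the large-deviation rate of one time step agrees with the functional of Example~1 as $h\to0$. See~\cite{DLR,EMR} for extensions. In~\cite{PRV} the general statement for Brownian particles is taken as a hypothesis (their Conjecture~3), and the corresponding statements with drift and with decay are deduced from it. We reprove these two implications as well. The convergence of the scheme does not depend on the hypothesis.

\subsection{Overview of this work}

The main result is Theorem~\ref{th:main}, which contains Theorems~12 and~16 of~\cite{PRV}. It follows in a few lines from~\eqref{eq:factor} and the convergence of the sequence $\mu^k$.

For smooth $\Psi$ and finite initial entropy, the convergence of $\mu^k$, strongly in $L^1$, is~\cite[Th.~5.1]{JKO}. See~\cite{AGS} for error estimates with semiconvex potentials, and~\cite{ST} for stronger norms on bounded domains. We do not use these results. Theorem~\ref{th:JKO} proves what is needed under the present assumptions. Its energy estimate and Euler-Lagrange equation come from~\cite{JKO}. In place of compactness it uses an $L^1$ error estimate, obtained by the standard devices of Duhamel's formula and mollification at an $h$-dependent scale.

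Theorems~\ref{th:moscoFP} and~\ref{th:mosco} contain the Mosco-convergence results, Theorems~9 and~11 of~\cite{PRV}. We keep the decomposition of the rate functional found there, but avoid the two long auxiliary lemmas. Girsanov's formula replaces the comparison argument of~\cite[Lem.~10]{PRV}, and a different recovery sequence makes the strong-convergence result~\cite[Lem.~7]{PRV} unnecessary.

Section~\ref{sec:background} collects standard facts. Section~\ref{sec:drift} treats drift and Section~\ref{sec:decay} adds decay. The proof of the main theorem consists of Sections~\ref{sec:JKO} and~\ref{sec:mainproof}.

\section{Background}\label{sec:background}

\subsection{Wasserstein distance}

Let $\cM_2$ be the set of finite non-negative Borel measures on $\R^d$ with finite second moment. Let $\cP_2$ consist of its probability measures, $\cP_2^a$ of the absolutely continuous ones among these, and $\cM_2^\cS$ of the measures in $\cM_2$ with finite entropy. We identify measures with their densities and write $\langle\rho,f\rangle=\int f\,d\rho$.

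For $\bar\rho,\rho\in\cM_2$, let $\Gamma(\bar\rho,\rho)$ be the set of non-negative measures $q$ on $\R^d\times\R^d$ with marginals $\pi^1q=\bar\rho$ and $\pi^2q=\rho$. Put
\[
W^2(\bar\rho,\rho):=\inf_{q\in\Gamma(\bar\rho,\rho)}\iint|x-y|^2\,q(dx\,dy),
\]
which is $+\infty$ if the masses differ. For equal masses the infimum is attained. The function $W^2(\bar\rho,\cdot)$ is convex and narrowly lower semicontinuous. On measures of a fixed mass, $W$ metrises narrow convergence together with convergence of second moments~\cite[Ch.~7]{AGS}.

\subsection{Entropies}

The relative entropy of two finite non-negative measures is $\cH(a|b):=\int\log\frac{da}{db}\,da$ if $a\ll b$, and $+\infty$ otherwise. It is jointly narrowly lower semicontinuous, and does not increase when both measures are replaced by their marginals. Both facts follow from the duality formula $\cH(a|b)=\sup_{f\in C_b}\{\langle a,f\rangle-\langle b,e^{f-1}\rangle\}$; see~\cite[Sec.~9.4]{AGS}. For $m>0$,
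\begin{equation}\label{eq:scaling}
\begin{gathered}
\cF(m\rho)=m\cF(\rho)+|\rho|\,m\log m,\qquad W^2(m\bar\rho,m\rho)=mW^2(\bar\rho,\rho),\\
\cH(ma|mb)=m\cH(a|b).
\end{gathered}
\end{equation}

If $\nu=Z^{-1}e^{-|x|}dx$ is normalised, then $\cS(\rho)=\cH(\rho|\nu)-\log Z-\int|x|\,d\rho$ on $\cP_2$. Hence $\cS$ is lower semicontinuous along narrowly convergent sequences with fixed mass and bounded second moments. Moreover, since $\cH(\rho|\nu)\ge0$, each $\bar\rho\in\cP_2$ has a constant $C$ such that
\begin{equation}\label{eq:Flower}
\cF(\rho)\ge-C-W(\bar\rho,\rho)\qquad\text{for all }\rho\in\cP_2.
\end{equation}

For finite non-negative measures $a,b$, let $\alpha:=da/d(a+b)$ and define the mixing entropy
\[
\cG(a,b):=\cH(a|a+b)+\cH(b|a+b)=\int\bigl[\alpha\log\alpha+(1-\alpha)\log(1-\alpha)\bigr]\,d(a+b).
\]
It is finite, and $\log a=\log\alpha+\log(a+b)$ gives
\begin{equation}\label{eq:mixing}
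\cS(a)+\cS(b)=\cS(a+b)+\cG(a,b)\qquad\text{for }a,b\in\cM_2.
\end{equation}
We can thus define the decay functional for all $a,b$, with the convention $0\log0=0$, by
\begin{equation}\label{eq:KDc}
\begin{split}
\cK^h\Dc(a,b)&:=\cG(a,b)-|a|\log r-|b|\log(1-r)\\
&\phantom{:}=\cH\bigl(a\big|r(a+b)\bigr)+\cH\bigl(b\big|(1-r)(a+b)\bigr).
\end{split}
\end{equation}
This is the integral against $a+b$ of the relative entropy of $(\alpha,1-\alpha)$ with respect to $(r,1-r)$. So it is non-negative, and vanishes exactly when $a=r(a+b)$. Both $\cG$ and $\cK^h\Dc$ inherit from $\cH$ the lower semicontinuity and the monotonicity under taking marginals.

\subsection{Mosco convergence}\label{sec:moscodef}

A sequence in $\cM_2^\cS$ converges \emph{strongly} if it converges narrowly and its second moments and entropies converge to those of the limit. For \emph{weak} convergence we fix, once and for all, either of the following meanings:
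\begin{itemize}
\item[(a)] narrow convergence, as in~\cite{PRV};
\item[(b)] narrow convergence together with convergence of second moments.
\end{itemize}
Tuples of measures converge componentwise.

\begin{defn}
We write $I^h\mosco I$ if $\liminf I^h(\rho^h)\ge I(\rho)$ whenever $\rho^h\to\rho$ weakly, and every $\rho$ is the strong limit of a \emph{recovery sequence} $\rho^h$ with $\limsup I^h(\rho^h)\le I(\rho)$.
\end{defn}

\section{Diffusion with drift}\label{sec:drift}

Let $\theta^t(x):=(4\pi t)^{-d/2}e^{-|x|^2/4t}$, $P_tf:=\theta^t*f$, and $A:=\Delta-\nabla\Psi\cdot\nabla$.

\subsection{Microscopic model and large deviations}

Consider independent particles that move according to $dX_t=-\nabla\Psi(X_t)\,dt+\sqrt2\,dB_t$. Their transition kernel $\eta^h(x,dy)$ is the fundamental solution of~\eqref{eq:FP}. If the initial empirical measures converge to $\bar\rho$, the empirical measure at time $h$ has the large-deviation rate functional~\cite{Leonard,PRV}
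\[
\cJ^h\FP(\rho|\bar\rho):=\inf_{q\in\Gamma(\bar\rho,\rho)}\cH(q|\bar\rho\eta^h),\qquad(\bar\rho\eta^h)(dx\,dy):=\bar\rho(dx)\,\eta^h(x,dy).
\]
We only use this formula, as a definition. For $\Psi=0$ the kernel is $\theta^h(y-x)\,dy$ and we write $\cJ^h\Df$. We say that $\bar\rho\in\cM_2^\cS$ \emph{satisfies~\eqref{eq:hyp}} if
\begin{equation}\label{eq:hyp}\tag{H}
\cJ^h\Df(\cdot|\bar\rho)-\tfrac1{4h}W^2(\bar\rho,\cdot)\mosco\tfrac12\cS(\cdot)-\tfrac12\cS(\bar\rho)\qquad\text{on }\{\rho\in\cM_2^\cS:|\rho|=|\bar\rho|\}.
\end{equation}
Conjecture~3 of~\cite{PRV} asserts~\eqref{eq:hyp}, in sense (a), for all probability measures in $\cM_2^\cS$. By~\eqref{eq:scaling} it then holds for all of $\cM_2^\cS$, the case $\bar\rho=0$ being trivial.

\begin{rem}
We include sense (b) because narrow convergence has turned out to be too weak for the lower bound in~\eqref{eq:hyp}; see the end of~\cite[Sec.~4.2]{EMR}. In sense (b), \eqref{eq:hyp} is known when $\bar\rho$ has finite Fisher information, by~\cite[Rem.~2.1 and Th.~2.2]{EMR} and the construction of the recovery sequence there. Our proofs are the same for (a) and (b).
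\end{rem}

\begin{theo}\label{th:moscoFP}
If $\bar\rho$ satisfies~\eqref{eq:hyp}, then on the same set
\[
\cJ^h\FP(\cdot|\bar\rho)-\tfrac1{4h}W^2(\bar\rho,\cdot)\mosco\tfrac12\cF(\cdot)-\tfrac12\cF(\bar\rho).
\]
\end{theo}

\begin{proof}
Let $X_0=x$ and $Y_t:=x+\sqrt2B_t$. Since the drift is bounded, Girsanov's theorem~\cite[Sec.~3.5]{KS} gives $\mathbb Ef(X_h)=\mathbb E[f(Y_h)e^{L}]$ for bounded measurable $f$, where
\begin{align*}
L&=-\tfrac1{\sqrt2}\int_0^h\nabla\Psi(Y_t)\cdot dB_t-\tfrac14\int_0^h|\nabla\Psi(Y_t)|^2\,dt\\
&=\tfrac12\Psi(x)-\tfrac12\Psi(Y_h)+\int_0^h\bigl(\tfrac12\Delta\Psi-\tfrac14|\nabla\Psi|^2\bigr)(Y_t)\,dt
\end{align*}
by It\^o's formula. The last integrand is bounded, say by $\kappa$. So $\eta^h(x,dy)$ lies between the two measures $e^{\pm\kappa h}e^{(\Psi(x)-\Psi(y))/2}\theta^h(y-x)\,dy$. Integrating the logarithm of this bound against $q\in\Gamma(\bar\rho,\rho)$ and taking infima, we obtain
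\[
\cJ^h\FP(\rho|\bar\rho)=\cJ^h\Df(\rho|\bar\rho)+\tfrac12\cE(\rho)-\tfrac12\cE(\bar\rho)+O(h),
\]
uniformly in $\rho$. As $\cE$ is narrowly continuous, the claim follows from~\eqref{eq:hyp}.
\end{proof}

\subsection{From gradient flow to PDE}\label{sec:JKO}

\begin{lem}\label{lem:step}
For $\bar\rho\in\cM_2$, the functional $\cF(\cdot)+\frac1{2h}W^2(\bar\rho,\cdot)$ has a unique minimiser $\Phi_h(\bar\rho)$ on $\cM_2$. It has finite entropy and mass $|\bar\rho|$, and every minimising sequence converges to it narrowly. Moreover,
\begin{equation}\label{eq:homog}
\Phi_h(m\bar\rho)=m\,\Phi_h(\bar\rho)\qquad\text{for all }m\ge0.
\end{equation}
\end{lem}

\begin{proof}
Only measures of mass $|\bar\rho|$ compete, so $\Phi_h(0)=0$. By~\eqref{eq:scaling}, scaling both measures by $m>0$ multiplies the functional by $m$ and adds a constant. This proves~\eqref{eq:homog} and reduces the rest to $|\bar\rho|=1$. By~\eqref{eq:Flower}, the infimum is finite and minimising sequences have bounded second moments. They are therefore tight, and their limit points are minimisers by lower semicontinuity. The minimiser is unique because $\cS$ is strictly convex where finite and the other terms are convex.
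\end{proof}

Solutions of~\eqref{eq:FP}, and of the system~\eqref{eq:system} below, are understood as distributional solutions in $L^1(\R^d\times(0,T))$. The test functions lie in $C_c^\infty(\R^d\times[0,T))$, so that the initial datum is part of the formulation.

\begin{theo}\label{th:JKO}
Let $\rho^0\in\cP_2^a$ and $T>0$. Equation~\eqref{eq:FP} has a unique solution $u$ with initial datum $\rho^0$. With $\mu^k:=\Phi_h^k(\rho^0)$, the function $\mu_h(t):=\mu^{\lfloor t/h\rfloor}$ converges to $u$ strongly in $L^1(\R^d\times(0,T))$ as $h\to0$.
\end{theo}

\begin{proof}
Let $h\le\min\{\frac12,T\}$ and $0<\eps\le1$. Put $n:=\lfloor T/h\rfloor$, $\ell:=\log(1/h)$ and $w_k:=W(\mu^{k-1},\mu^k)$. Constants depend only on $d,\Psi,\rho^0,T$. We use repeatedly that $\|\nabla^j\theta^t\|_1=c_jt^{-j/2}$.

\medskip\noindent\textbf{Step I - The equation.} On $L^1(\R^d\times(0,T))$ define
\[
\|v\|:=\int_0^Te^{-\beta t}\|v(t)\|_1\,dt,\qquad(Vv)(t):=\int_0^t\dv P_{t-s}\bigl(v(s)\nabla\Psi\bigr)\,ds.
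\]
By Fubini's theorem, $\|Vv\|\le C\|v\|\int_0^\infty e^{-\beta t}t^{-1/2}dt$. Fix $\beta$ so large that $\|Vv\|\le\frac12\|v\|$. Then there is exactly one $u$ with
\begin{equation}\label{eq:duhamel}
u(t)=P_t\rho^0+(Vu)(t).
\end{equation}
For any $u\in L^1$, the right-hand side solves the heat equation with source $\dv(u\nabla\Psi)$ and datum $\rho^0$. It is the only $L^1$ solution of that problem, as the Fourier transform in space shows. Hence~\eqref{eq:duhamel} is equivalent to~\eqref{eq:FP} with datum $\rho^0$.

\medskip\noindent\textbf{Step II - Energy estimate.} The measure $P_h\rho^0$ has density at most $(4\pi h)^{-d/2}$, and $W^2(\rho^0,P_h\rho^0)\le2dh$. Using it as a competitor gives $\cF(\mu^1)+w_1^2/2h\le C\ell$. For $k\ge2$, the competitor $\mu^{k-1}$ gives $\cF(\mu^k)+w_k^2/2h\le\cF(\mu^{k-1})$. Summing and using~\eqref{eq:Flower},
\[
\sum_{k=1}^n\frac{w_k^2}{2h}\le C\ell-\cF(\mu^n)\le C\ell+\sum_{k=1}^nw_k.
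\]
Since $w_k\le h+w_k^2/4h$, it follows that
\begin{equation}\label{eq:energy}
\sum_{k=1}^n\Bigl(w_k+\frac{w_k^2}h\Bigr)\le C\ell.
\end{equation}

\medskip\noindent\textbf{Step III - Euler-Lagrange equation.} Let $k\ge1$, let $q\in\Gamma(\mu^{k-1},\mu^k)$ be optimal, and let $\xi$ be a smooth vector field with $\xi$ and $\nabla\xi$ bounded. For small $|\tau|$, the competitor $(\mathrm{id}+\tau\xi)_\#\mu^k$ shows that
\[
\bigl\langle\mu^k,\,\Psi\circ(\mathrm{id}+\tau\xi)-\log\det(I+\tau\nabla\xi)\bigr\rangle+\frac1{2h}\iint|y+\tau\xi(y)-x|^2\,dq
\]
is minimal at $\tau=0$. Differentiating,
\begin{equation}\label{eq:EL}
\iint(y-x)\cdot\xi(y)\,dq=h\,\langle\mu^k,\dv\xi-\nabla\Psi\cdot\xi\rangle.
\end{equation}
We make two choices of $\xi$. First, let $\xi=\nabla\varphi$, where $\varphi$ is smooth and bounded with bounded derivatives. Taylor's formula gives
\begin{equation}\label{eq:taylor}
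\bigl|\langle\mu^k-\mu^{k-1},\varphi\rangle-h\langle\mu^k,A\varphi\rangle\bigr|\le\tfrac12\|\nabla^2\varphi\|_\infty w_k^2.
\end{equation}
Second, let $\xi=\int_0^\eps\nabla P_sf\,ds$, where $f\in C_c^\infty(\R^d)$ and $|f|\le1$. Then $\dv\xi=P_\eps f-f$ and $|\xi|\le C\sqrt\eps$. So~\eqref{eq:EL} and the Cauchy-Schwarz inequality give $h\|P_\eps\mu^k-\mu^k\|_1\le C\sqrt\eps\,(w_k+h)$. Summing with~\eqref{eq:energy}, and bounding the contribution of $t<h$ by $2h$, we get
\begin{equation}\label{eq:smoothing}
\|\mu_h-P_\eps\mu_h\|\le2h+C\ell\sqrt\eps.
\end{equation}

\medskip\noindent\textbf{Step IV - The residual.} Let $R(t):=\mu_h(t)-P_t\rho^0-(V\mu_h)(t)$. Fix $t\in(0,T)$ and $f$ as above, and put $m:=\lfloor t/h\rfloor$ and $\varphi_s:=P_{t-s+\eps}f$ for $0\le s\le t$. Then $\partial_s\varphi_s=-\Delta\varphi_s$, and the spatial derivatives of $\varphi_s$ up to order four are bounded by $C\eps^{-2}$. Since $\mu_h$ is piecewise constant with jumps at the times $kh$,
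\begin{align*}
\langle P_\eps R(t),f\rangle&=\langle\mu^m,\varphi_t\rangle-\langle\mu^0,\varphi_0\rangle+\int_0^t\langle\mu_h(s),\nabla\Psi\cdot\nabla\varphi_s\rangle\,ds\\
&=\sum_{k=1}^m\langle\mu^k-\mu^{k-1},\varphi_{kh}\rangle-\int_0^tg(s)\,ds,\qquad g(s):=\langle\mu_h(s),A\varphi_s\rangle.
\end{align*}
By~\eqref{eq:taylor} and~\eqref{eq:energy}, the sum differs from $\sum_{k=1}^mh\,g(kh)$ by at most $C\ell h\eps^{-2}$. Between the jump times, both $|g|$ and $|g'|$ are at most $C\eps^{-2}$, so this Riemann sum differs from $\int_0^tg$ by at most $Ch\eps^{-2}$. Taking the supremum over $f$ and integrating in $t$,
\begin{equation}\label{eq:residual}
\|P_\eps R\|\le C\ell h\eps^{-2}.
\end{equation}

\medskip\noindent\textbf{Step V - Conclusion.} The error $v:=\mu_h-u$ satisfies $v=Vv+R$, so that
\[
v=(v-P_\eps v)+P_\eps Vv+P_\eps R.
\]
The middle term has norm at most $\frac12\|v\|$. By~\eqref{eq:smoothing} and~\eqref{eq:residual},
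\[
\tfrac12\|v\|\le\|u-P_\eps u\|+2h+C\ell\bigl(\sqrt\eps+h\eps^{-2}\bigr).
\]
With $\eps=h^{1/3}$ the right-hand side tends to zero, because $P_\eps u\to u$ in $L^1$.
\end{proof}

\section{Diffusion with drift and decay}\label{sec:decay}

\subsection{Microscopic model}

Each particle now carries a label, $N$ or $D$. Independently of the motion, the label $N$ turns into $D$ at rate $\lambda$. The macroscopic equations are
\begin{equation}\label{eq:system}
\begin{cases}
\partial_tu_N=\Delta u_N+\dv(u_N\nabla\Psi)-\lambda u_N,\\
\partial_tu_D=\Delta u_D+\dv(u_D\nabla\Psi)+\lambda u_N,
\end{cases}
\end{equation}
the first of which is~\eqref{eq:FPdecay}. Let $\rho\NN,\rho\ND,\rho\DD$ be the distributions at time $h$ of the particles with the indicated initial and final labels. Abbreviate
\[
\boldsymbol\rho=(\rho\NN,\rho\ND,\rho\DD),\qquad\bar{\boldsymbol\rho}=(\bar\rho_N,\bar\rho_D),\qquad\rho\NT=\rho\NN+\rho\ND.
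\]
The rate functional derived in~\cite[Sec.~4]{PRV} is
\[
\cJ^h\FPDc(\boldsymbol\rho|\bar{\boldsymbol\rho}):=\inf\Bigl\{\cH(q\NN|r\bar\rho_N\eta^h)+\cH\bigl(q\ND\big|(1-r)\bar\rho_N\eta^h\bigr)+\cH(q\DD|\bar\rho_D\eta^h)\Bigr\}.
\]
The infimum is over non-negative $q\NN,q\ND,q\DD$ with second marginals $\rho\NN,\rho\ND,\rho\DD$ such that $\pi^1(q\NN+q\ND)=\bar\rho_N$ and $\pi^1q\DD=\bar\rho_D$.

\subsection{From large deviations to the scheme and its limit}

The energy-dissipation functional of~\cite{PRV} is
\begin{align*}
\cK^h\FPDc(\boldsymbol\rho|\bar{\boldsymbol\rho}):={}&-\tfrac12\cS(\rho\NT)-\tfrac12\cS(\bar\rho_N)+\tfrac1{4h}W^2(\bar\rho_N,\rho\NT)\\
&+\tfrac12\cS(\rho\DD)-\tfrac12\cS(\bar\rho_D)+\tfrac1{4h}W^2(\bar\rho_D,\rho\DD)\\
&+\cS(\rho\NN)+\cS(\rho\ND)-|\rho\NN|\log r-|\rho\ND|\log(1-r)\\
&+\tfrac12\cE(\rho\NT+\rho\DD)-\tfrac12\cE(\bar\rho_N+\bar\rho_D),
\end{align*}
read as $+\infty$ if $\cS(\rho\NT)=\infty$. By~\eqref{eq:mixing} and~\eqref{eq:KDc},
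\begin{equation}\label{eq:Ksplit}
\cK^h\FPDc(\boldsymbol\rho|\bar{\boldsymbol\rho})=\cK^h\FP(\rho\NT|\bar\rho_N)+\cK^h\FP(\rho\DD|\bar\rho_D)+\cK^h\Dc(\rho\NN,\rho\ND).
\end{equation}
We first state how it arises from the rate functional. Let $\Sigma^h$ collect its $h$-dependent terms:
\[
\Sigma^h(\boldsymbol\rho):=\tfrac1{4h}W^2(\bar\rho_N,\rho\NT)+\tfrac1{4h}W^2(\bar\rho_D,\rho\DD)-|\rho\NN|\log r-|\rho\ND|\log(1-r).
\]

\begin{theo}\label{th:mosco}
Let $\lambda>0$, and let $\bar\rho_N,\bar\rho_D\in\cM_2^\cS$ satisfy~\eqref{eq:hyp}. On the set of $\boldsymbol\rho\in(\cM_2^\cS)^3$ with $|\rho\NT|=|\bar\rho_N|$ and $|\rho\DD|=|\bar\rho_D|$,
\[
\cJ^h\FPDc(\cdot|\bar{\boldsymbol\rho})-\Sigma^h\mosco\cK^h\FPDc(\cdot|\bar{\boldsymbol\rho})-\Sigma^h.
\]
The right-hand side does not depend on $h$. Its value at $\boldsymbol\rho$ is
\[
\tfrac12\cF(\rho\NT)-\tfrac12\cF(\bar\rho_N)+\tfrac12\cF(\rho\DD)-\tfrac12\cF(\bar\rho_D)+\cG(\rho\NN,\rho\ND).
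\]
\end{theo}

By~\eqref{eq:mixing}, a sum of measures in $\cM_2$ has finite entropy exactly when each summand does. So the admissible states here include those of~\cite[Th.~11]{PRV}.

We now come to the main theorem.

\begin{theo}\label{th:main}
Let $\lambda\ge0$, $\rho^0\in\cP_2^a$ and $T>0$. Put $(\rho_N^{h,0},\rho_D^{h,0}):=(\rho^0,0)$ and, for $k\ge1$,
\begin{align*}
(\rho\NN^{h,k},\rho\ND^{h,k},\rho\DD^{h,k})&\in\argmin_{\boldsymbol\rho\ge0,\ \rho\NT+\rho\DD\in\cP_2^a}\cK^h\FPDc\bigl(\boldsymbol\rho\,\big|\,\rho_N^{h,k-1},\rho_D^{h,k-1}\bigr),\\
(\rho_N^{h,k},\rho_D^{h,k})&:=(\rho\NN^{h,k},\,\rho\ND^{h,k}+\rho\DD^{h,k}).
\end{align*}
Each step has exactly one minimiser, and the iterates are given by~\eqref{eq:factor}. As $h\to0$, the pair $(\rho_N^{h,\lfloor t/h\rfloor},\rho_D^{h,\lfloor t/h\rfloor})$ converges strongly in $L^1(\R^d\times(0,T))^2$ to the unique solution of~\eqref{eq:system} with initial datum $(\rho^0,0)$.\footnote{The statement of~\cite[Th.~16]{PRV} refers to the system without drift terms. The surrounding text makes clear that~\eqref{eq:system} is meant.}
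\end{theo}

\subsection{Proof of Theorem~\ref{th:mosco}}

Write $q=q\NN+q\ND$ and $p=\bar\rho_N\eta^h$. The computation that gave~\eqref{eq:mixing} also gives
\[
\cH(q\NN|rp)+\cH\bigl(q\ND\big|(1-r)p\bigr)=\cH(q|p)+\cK^h\Dc(q\NN,q\ND).
\]
Passing to second marginals, the last term is at least $\cK^h\Dc(\rho\NN,\rho\ND)$. For any given $q\in\Gamma(\bar\rho_N,\rho\NT)$, equality holds for $q\NN=\alpha(y)q$, where $\alpha:=d\rho\NN/d\rho\NT$. Hence, as in~\cite[Sec.~4.3]{PRV},
\begin{equation}\label{eq:Jsplit}
\begin{split}
\cJ^h\FPDc(\boldsymbol\rho|\bar{\boldsymbol\rho})-\Sigma^h(\boldsymbol\rho)={}&\bigl[\cJ^h\FP(\rho\NT|\bar\rho_N)-\tfrac1{4h}W^2(\bar\rho_N,\rho\NT)\bigr]\\
&+\bigl[\cJ^h\FP(\rho\DD|\bar\rho_D)-\tfrac1{4h}W^2(\bar\rho_D,\rho\DD)\bigr]+\cG(\rho\NN,\rho\ND).
\end{split}
\end{equation}

\emph{Lower bound.} Apply Theorem~\ref{th:moscoFP} to the two brackets, and use that $\cG$ is narrowly lower semicontinuous.

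\emph{Recovery sequence.} Take recovery sequences $\rho^h\NT\to\rho\NT$ and $\rho^h\DD\to\rho\DD$ from Theorem~\ref{th:moscoFP}. We divide $\rho^h\NT$ by carrying the labels along an optimal plan $\gamma^h\in\Gamma(\rho\NT,\rho^h\NT)$:
\[
\rho^h\NN:=\pi^2\bigl(\alpha(x)\gamma^h\bigr),\qquad\rho^h\ND:=\pi^2\bigl((1-\alpha(x))\gamma^h\bigr).
\]
These measures lie within distance $W(\rho\NT,\rho^h\NT)\to0$ of $\rho\NN$ and $\rho\ND$, and
\[
\cG(\rho^h\NN,\rho^h\ND)\le\cG\bigl(\alpha(x)\gamma^h,(1-\alpha(x))\gamma^h\bigr)=\cG(\rho\NN,\rho\ND).
\]
With~\eqref{eq:Jsplit}, this gives the required upper bound. With~\eqref{eq:mixing} and $\cS(\rho^h\NT)\to\cS(\rho\NT)$, it gives
\[
\limsup_{h\to0}\bigl[\cS(\rho^h\NN)+\cS(\rho^h\ND)\bigr]\le\cS(\rho\NN)+\cS(\rho\ND).
\]
Each of the two entropies is lower semicontinuous along these sequences, so each converges. The recovery sequence therefore converges strongly.\qed

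\subsection{Proof of Theorem~\ref{th:main}}\label{sec:mainproof}

The first two terms of~\eqref{eq:Ksplit} are minimal exactly when $\rho\NT=\Phi_h(\bar\rho_N)$ and $\rho\DD=\Phi_h(\bar\rho_D)$. The third is minimal exactly when $\rho\NN=r\rho\NT$. These conditions are compatible, so the unique minimiser is
\[
\bigl(r\Phi_h(\bar\rho_N),\ (1-r)\Phi_h(\bar\rho_N),\ \Phi_h(\bar\rho_D)\bigr).
\]
By Lemma~\ref{lem:step}, its components add up to an element of $\cP_2^a$ whenever $|\bar\rho_N|+|\bar\rho_D|=1$.

Formula~\eqref{eq:factor} holds for $k=0$. If it holds for $k-1$, then by~\eqref{eq:homog}
\[
\rho_N^{h,k}=r\cdot r^{k-1}\mu^k=r^k\mu^k,\qquad\rho_D^{h,k}=(1-r)r^{k-1}\mu^k+(1-r^{k-1})\mu^k=(1-r^k)\mu^k.
\]
So it holds for all $k$. Since $r^{\lfloor t/h\rfloor}\to e^{-\lambda t}$ uniformly, Theorem~\ref{th:JKO} shows that the iterates converge strongly in $L^1$ to
\[
\bigl(e^{-\lambda t}u,\ (1-e^{-\lambda t})u\bigr).
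\]
Finally, a pair $(u_N,u_D)$ solves~\eqref{eq:system} with datum $(\rho^0,0)$ if and only if $e^{\lambda t}u_N$ and $u_N+u_D$ both solve~\eqref{eq:FP} with datum $\rho^0$, that is, both equal $u$. The limit is therefore the unique solution.\qed

\begin{rem}
The scheme without dark matter~\cite[Th.~14]{PRV} minimises
\[
\rho\mapsto\inf_{b\ge0}\bigl[\cK^h\FP(\rho+b|\bar\rho)+\cK^h\Dc(\rho,b)\bigr].
\]
As above, $r\Phi_h(\bar\rho)$ is a minimiser. Let $\rho$ be any minimiser and let $b_j$ approach the infimum. Then $\cK^h\Dc(\rho,b_j)\to0$, and $\rho+b_j\to\Phi_h(\bar\rho)$ narrowly by Lemma~\ref{lem:step}. Lower semicontinuity of $\cK^h\Dc$ forces $\rho=r\Phi_h(\bar\rho)$. The iterates are thus $r^k\mu^k$, and they converge strongly in $L^1$ to the solution $e^{-\lambda t}u$ of~\eqref{eq:FPdecay}.
\end{rem}

\section{Discussion}

Formula~\eqref{eq:factor} is the discrete counterpart of the substitution $u_N=e^{-\lambda t}u$. It shows that the scheme of~\cite{PRV} integrates the decay exactly at the grid times. The only errors are those of the scheme of~\cite{JKO} and of the piecewise constant interpolation.

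The factorisation uses that the decay rate is constant in space, that both species move in the same way, and that they start with proportional profiles, as they do for the datum $(\rho^0,0)$. For other initial pairs the normal matter is still given by $r^k\Phi_h^k(\rho^0_N)$. We have no such formula for the dark matter, since only homogeneity of $\Phi_h$ is available, and not additivity.

\end{document}
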